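# Number of bound states of heavy–light clusters in two dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Systems of $N\ge3$ identical heavy particles of mass $M$ and one light particle of mass $m$ are considered in two dimensions, with zero-range heavy–light interactions. The heavy particles are bosons or fermions. For $N=2$, the adiabatic approximation gives a number of zero-angular-momentum bound states that grows as $(M/m)^{1/2}$. The corresponding law is proved here for every larger $N$, starting from the exact equations. At fixed total angular momentum the number of bound states grows as $(M/m)^{(2N-3)/(2N-2)}$. The total number grows linearly with $M/m$, whatever the value of $N$. The coefficients are determined, and the one for the total number of four-body states is given in closed form.

## 1. Introduction

Feshbach resonances and optical lattices allow a few cold atoms to be confined to a plane with a scattering length much larger than the range of the forces. The dimer binding energy $E_2$ is then the only scale. There is no Efimov effect in two dimensions (2D), and three identical bosons form just two trimers [1]. Unequal masses give a much richer spectrum.

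Pricoupenko and Pedri [2] computed the trimers of two heavy particles and a light one up to $M/m=200$. Bellotti and co-workers [3,4] used the adiabatic potential to estimate that about $0.73\sqrt{M/m}$ trimers have zero angular momentum. A hydrogen-like picture for fermions was given in Ref. [5]. The dependence of the four-body spectrum on the masses is left open at the end of Ref. [4].

Work on larger clusters has concentrated on the lowest states. Fermionic tetramers and a pentamer were found in Refs. [6,7], bosonic ground states were computed in Ref. [8], and a mean-field theory for many heavy fermions was developed in Ref. [9]. Rigorous results include the low-lying levels of heavy–heavy–light systems in one dimension [10] and the ground state of many identical bosons in 2D [11]. None of these works determines how the number of bound states grows with the mass ratio beyond three particles.

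That problem is solved here for $N$ identical heavy particles which interact only with the light one. Let $\mathcal N(E)$ be the number of states with energy below $-E$, counted with multiplicity, and let $\mathcal N_L(E)$ count those with total angular momentum $L$. Let $\mathcal E_N$ be the ground-state binding energy of the $N+1$ system, so that its breakup threshold lies at $-\mathcal E_{N-1}$.

**Main result.** *Fix $N\ge3$, the statistics and $L$, and put $d=2(N-1)$. Let $M/m\to\infty$, with $E\ge\mathcal E_{N-1}$ and $E/E_2=o\big((M/m)^{N-1}\big)$. Then*

$$\mathcal N(E)\sim a_N\Big(\frac Mm\Big)^{N-1}\frac{E_2}{E},\qquad \mathcal N_L(E)\sim b_N\Big[\Big(\frac Mm\Big)^{N-1}\frac{E_2}{E}\Big]^{1-1/d},\tag{1}$$

*where $\sim$ means that the ratio tends to one, and*

$$a_N=\frac{e^{-d\gamma}}{(N!)^2\,(N-1)!}\left[\frac{\Gamma(1/N)}{\Gamma(1-1/N)}\right]^N,\tag{2}$$

$$b_N=\frac{e^{-(d-1)\gamma}\,\Gamma(1-1/d)}{2\,N!\,(d-1)\,\pi^{(d+1)/2}\,\Gamma(N-N/d)}\int\prod_{i<j}r_{ij}^{-4(d-1)/(Nd)}\,dS .\tag{3}$$

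Here $\gamma$ is Euler's constant, $r_{ij}=|x_i-x_j|$, and the integral runs over the sphere $\sum x_i=0$, $\sum|x_i|^2=1$ in $(\mathbb R^2)^N$.

The threshold is shown along the way to obey

$$\mathcal E_{N-1}\sim e^{-\mu_{N-1}}(M/m)^{N-2}E_2,\tag{4}$$

where $\mu_{N-1}$ is the bottom of the spectrum of a mass-independent operator. The numbers of all bound states below threshold are therefore

$$\mathcal N\sim a_Ne^{\mu_{N-1}}\frac Mm,\qquad \mathcal N_L\sim b_N\Big(e^{\mu_{N-1}}\frac Mm\Big)^{\frac{2N-3}{2N-2}}.\tag{5}$$

The exponent $1/2$ of Refs. [3,4] is thus the first term of the sequence $1/2,\,3/4,\,5/6,\dots$. For tetramers, $e^{\mu_2}=2$ for bosons and $2e^2$ for fermions, which gives

$$\mathcal N^{\rm bosons}\sim\frac{e^{-4\gamma}}{36}\left[\frac{\Gamma(1/3)}{\Gamma(2/3)}\right]^3\frac Mm\approx0.0214\,\frac Mm,\qquad \mathcal N^{\rm fermions}\sim e^2\,\mathcal N^{\rm bosons}.\tag{6}$$

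The exact equations are presented in Sec. 2. Section 3 turns the adiabatic picture into an operator inequality. The short-distance form of the equations and the threshold are derived in Sec. 4, and the states are counted in Sec. 5. Summary and outlook are given in Sec. 6, and two technical calculations are left to Appendices A and B.

## 2. Notation and (N+1)-body dynamics

With zero-range forces, the wave function is determined by one spectator function for each interacting pair. In 2D, scale invariance then reduces the counting problem to the study of a single operator.

### 2.1 Zero-range model

The heavy coordinates $x=(x_1,\dots,x_N)$ and the light coordinate $y$ are measured from the center of mass of the heavy particles. Thus $x$ belongs to the $d$-dimensional Euclidean space $X=\{\sum x_i=0\}$. With $E_2=1$ and a suitable unit of length,

$$H_0=-h^2\Delta_x-\Delta_y,\qquad h^2=\frac mM\,\frac{NM}{NM+m}.\tag{7}$$

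The abbreviations $\ell=\ln(1/h)$ and $\beta=1+h^2(1-1/N)$ are used throughout.

For $E>0$ the wave function is decomposed as $\psi=\phi+(H_0+E)^{-1}\sum_i\xi_i(x)\delta(y-x_i)$, with $\phi\in H^1$. The zero-range Hamiltonian [12,13] is defined by the closed, semibounded form

$$\langle\psi,(H+E)\psi\rangle=\langle\phi,(H_0+E)\phi\rangle+\frac{\Phi_E[\xi]}{4\pi\beta},\tag{8}$$

and does not depend on the choice of $E$. Square brackets denote quadratic forms. The operator $\Phi_E$ acts on $L^2(X;\mathbb C^N)$ and reads

$$\Phi_E=\int_0^\infty\frac{dt}{t}\big(e^{-t}-e^{-Et}\mathsf A_t\big),\qquad \mathsf A_{t,ij}(x,x')=\beta\,P_{h^2t}(x-x')\,e^{-|x_i-x_j'|^2/4t},\tag{9}$$

where $P_t$ is the heat kernel on $X$. For $N=2$, $\Phi_E\xi=0$ is the set of homogeneous integral equations of Ref. [4].

In mass-scaled coordinates, $\mathsf A_t$ is $4\pi t$ times the free heat kernel restricted to the planes $y=x_i$, taken with their surface measure. It is therefore a nonnegative operator, independent of the choice of Jacobi coordinates. In particular, $\Phi_E$ increases with $E$.

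A dilation, as used in Refs. [14,11], shows that $\Phi_E$ is unitarily equivalent to

$$Q=\Psi+\ln E,\qquad\Psi=\Phi_1 .\tag{10}$$

Let $n(Q)$ be the largest dimension of a subspace on which $Q$ is negative. The first term in Eq. (8) is nonnegative and $\phi$ may be set to zero, so $n(Q)$ is the number of states below $-E$. In particular, $\ln\mathcal E_N=-\inf\Psi$.

All forms are restricted to the *sector* under study. This consists of the $\xi$ that are symmetric or antisymmetric under simultaneous permutation of indices and coordinates, and that have angular momentum $L$ if $L$ is fixed. All cutoffs below are rotation invariant.

In momentum space, put $\kappa=(1+h^2k^2)^{1/2}$. The diagonal element $\Psi_{ii}$ equals $\ln(\kappa^2-h^4k_i^2/\beta)$, which is nonnegative and equal to $\ln\kappa^2+O(h^2)$. The element $\Psi_{ij}$ maps $k$ to $k'$, where $k_i'=k_i+q$ and $k_j'=k_j-q$, with kernel

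$$-\frac\beta\pi\,\frac{d^2q}{\kappa^2+\beta q^2-2h^2q\cdot k_j}=-\frac{1+O(h)}{\pi}\,\frac{d^2q}{q^2+\kappa^2}.\tag{11}$$

The error is uniform because $2h^2|q||k|\le h(q^2+\kappa^2)$.

The scales of the problem are

$$\mathcal V=h^{-d}/E,\qquad r_*=E^{-1/d},\qquad\varepsilon=h/r_*=\mathcal V^{-1/d}.\tag{12}$$

Put $\alpha=1$ when all angular momenta are counted, and $\alpha=1-1/d$ when $L$ is fixed. Equation (1) then states that $n(Q)\sim a_N\mathcal V^\alpha$ or $n(Q)\sim b_N\mathcal V^\alpha$, respectively.

The letters $C,c$ denote positive constants independent of $h$ and $E$. Dependence on the cutoff parameters $A$ and $\delta$ is shown by a subscript. The limit $h\to0$ is always taken first.

### 2.2 Localization

Two nonlocal localization formulas of the type used by Lieb and Yau [15] are needed.

Let $\chi=(\chi_a)$ be smooth real functions of $x$ with $\sum\chi_a^2=1$. Since $1-\sum_a\chi_a(x)\chi_a(x')=\frac12|\chi(x)-\chi(x')|^2$, Eq. (9) gives

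$$\Big|Q[\xi]-\sum_aQ[\chi_a\xi]\Big|\le C\int dx\,|\xi(x)|^2\int dz\,\mathcal J(z)\,|\chi(x+z)-\chi(x)|^2,\tag{13}$$

where $\mathcal J=\int_0^\infty t^{-1}e^{-t}P_{h^2t}\,dt$. Its moments are $\int\mathcal J|z|^p\,dz=C_ph^p$ for $p>0$. The error is thus at most $Ch^2\|\nabla\chi\|_\infty^2\|\xi\|^2$.

Next, let $\theta=(\theta_a)$ be real functions of $\ln\kappa$ with $\sum\theta_a^2=1$. Then

$$\Big|Q[\xi]-\sum_aQ[\theta_a\xi]\Big|\le C\|\theta'\|_\infty^2\|\xi\|^2.\tag{14}$$

To see this, note that only the off-diagonal elements contribute and that $|\kappa-\kappa'|\le\sqrt2\,h|q|$. The error kernel is therefore bounded by $C\|\theta'\|_\infty^2h^2\ln^2(\kappa/\kappa')/(\kappa-\kappa')^2$. At fixed $k$, angular integration about the minimum of $\kappa'$ gives $d^2q=\pi h^{-2}\kappa'd\kappa'$. The Schur test with weight $1/\kappa$ then reduces to the finite integral $\int_0^\infty\ln^2t\,(1-t)^{-2}dt$.

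When a form is bounded below by a sum of forms evaluated on localized pieces, its $n$ is at most the sum of theirs. For $T\ge0$ and $t>0$, the bound $n(t-T)\le{\rm Tr}\,T/t$ is also used.

## 3. Adiabatic bound

Which configurations can hold a bound state? With the heavy particles frozen, the answer comes from an $N\times N$ matrix of Bessel functions. This description remains valid for moving particles, up to a bounded error, once their momentum is restricted to a shell.

### 3.1 Momentum shells

Choose $\theta\in C_c^\infty(-1,1)$ with $\sum_{\nu\in\mathbb Z}\theta(s-\nu)^2=1$, and put $\theta_\nu=\theta(\ln\kappa-\nu)$ for $\nu=0,1,\dots$. By Eq. (14), localization to these shells costs a constant.

Within shell $\nu$, the diagonal elements are $2\nu+O(1)$ and only $|q|\le Ce^\nu/h$ contributes. The kernel (11) may then be replaced by

$$-\frac1\pi\Big[\frac1{q^2+e^{2\nu}}-\frac1{q^2+e^{2\nu}/h^2}\Big].$$

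Indeed, the difference is at most $C\big[h(q^2+e^{2\nu})^{-1}+e^{2\nu}(q^2+e^{2\nu})^{-2}+h^2e^{-2\nu}\big]$, and its integral over this disc is bounded.

The new kernel represents multiplication by $-2[K_0(e^\nu r_{ij})-K_0(e^\nu r_{ij}/h)]$. Since $0<-K_0'(t)\le1/t$, the bracket lies between $0$ and $W_{ij}+C$, where

$$W_{ij}=\min\{\ell,\ \ln_+(e^{-\nu}/r_{ij})\}\quad(i\ne j),\qquad W_{ii}=0 .\tag{15}$$

Let $\Lambda_\nu(x)$ be the largest eigenvalue of $W$. For a suitable constant $C_0$, the result is

$$Q\ge2-\sum_\nu\theta_\nu F_\nu\theta_\nu,\qquad F_\nu(x)=\big(2\Lambda_\nu(x)-2\nu-\ln E+C_0\big)_+ .\tag{16}$$

Since $\Lambda_\nu\le(N-1)\ell$, it follows that $F_\nu\le(\ln\mathcal V+C_0)_+$.

The convolution kernel of $\theta_\nu$ decays rapidly on the scale $he^{-\nu}$, and its $L^1$ norm outside a ball of radius $s$ is at most $Che^{-\nu}/s$. If $\xi$ is supported in a set $\Omega$ with $s$-neighborhood $\Omega_s$, then

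$$Q[\xi]\ge\Big(2-C(1+\ln_+\mathcal V)\frac{h^2}{s^2}\Big)\|\xi\|^2-\sum_\nu\langle\xi,\theta_\nu1_{\Omega_s}F_\nu\theta_\nu\xi\rangle .\tag{17}$$

### 3.2 Dominant configurations

Connect the heavy particles by a spanning tree of minimal total length. Let $s_e$ be the edge lengths and $w_e$ the corresponding entries of $W$. Define

$$S=\sum_ew_e,\qquad w_*=\min_ew_e,\qquad S'=S-(N-1)w_* .$$

It is shown in Appendix A that

$$\Lambda_\nu\le S-\frac1{4N}\min(w_*,S').\tag{18}$$

The subtracted term penalizes configurations with several length scales. It singles out the compact region

$$\mathcal C_A=\{x:\ A^{-1}\le r_{ij}/r_*\le A\ \text{ for all } i\neq j\}.$$

More precisely, let $N\ge3$, $E\ge ch^{-2(N-2)}$ and $\Omega=\{|x|\le3\delta\}\setminus\mathcal C_A$, with $\delta$ small. There is a fixed $\nu_0$ such that the traces in the sector obey

$${\rm Tr}\sum_\nu\theta_\nu1_\Omega F_\nu\theta_\nu\le C(A^{-c}+\delta^c)\,\mathcal V^\alpha,\qquad{\rm Tr}\,\theta_\nu F_\nu\theta_\nu\le Ce^{-\nu}\mathcal V^\alpha\quad(\nu\ge\nu_0).\tag{19}$$

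These estimates are also derived in Appendix A.

## 4. Asymptotic expressions

The bound (16) is accurate only up to a constant, which would change the number of states by a constant factor. A precise expression is needed for small clusters. In this section $N\ge2$.

### 4.1 Short distances

Put $x=r_*\tilde x$ and define the scalar operator

$$\mathcal K^\varepsilon=N\ln(1-\varepsilon^2\Delta_{\tilde x})+v(\tilde x),\qquad v(\tilde x)=\frac4N\sum_{i<j}\ln\frac{e^\gamma\tilde r_{ij}}2 .\tag{20}$$

By dilation, $\mathcal K^\varepsilon$ is equivalent to $\mathcal K^1-\ln\mathcal V$.

A family $\eta$ is called *admissible* if its momenta satisfy $\ln\kappa\le2A$ and

$$\Big\|\Big(1+|\tilde x|+\sum_{i<j}|\ln\tilde r_{ij}|\Big)\eta\Big\|\le C_A .$$

Let $h\to0$ and $E\to\infty$. For admissible $\eta$, only $|q|\le C_A/h$ contributes, so the $O(h)$ term in Eq. (11) changes $Q[\eta]$ by $O(h\ell)$. Without that term, $\Psi_{ij}=-2K_0(\kappa r_{ij})$, with $\kappa$ acting first. Now

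$$2K_0(\kappa r)=-\ln\kappa^2-2\ln\frac{e^\gamma r}2+\int_0^\infty\frac{dt}t\,(1-e^{-r^2/4t})(1-e^{-t\kappa^2}).\tag{21}$$

This follows by expanding the product. The term with both exponentials gives $2K_0$, the rest gives a logarithm, and the constant is fixed by the limit $\kappa r\to0$.

The Cauchy–Schwarz inequality with weights $t^{\pm1/2}$ bounds the matrix element of the integral by $C\|r_{ij}\eta_i\|\,\|\kappa\eta_j\|=O(r_*)$. Let $\mathsf J$ be the matrix with all entries equal to one. Using $2\ln r_*=-\ln E/(N-1)$, it is found that on admissible functions

$$Q=\mathsf J\ln\kappa^2+\frac{\ln E}{N-1}(N-\mathsf J)+\mathsf V+o(1),$$

where $\mathsf V_{ij}=2\ln(e^\gamma\tilde r_{ij}/2)$ for $i\neq j$ and $\mathsf V_{ii}=0$.

Write $\eta=f\mathbf e+\eta^\perp$, where $\mathbf e=(1,\dots,1)/\sqrt N$ and $\eta^\perp$ is orthogonal to $\mathbf e$ at each point. The scalar $f$ has the symmetry of the heavy particles. Since $\mathbf e\cdot\mathsf V\mathbf e=v$,

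$$Q[\eta]=\mathcal K^\varepsilon[f]+\frac{N\ln E}{N-1}\|\eta^\perp\|^2+O(\|\eta^\perp\|)+o(1).\tag{22}$$

The large coefficient $\ln E$ absorbs the linear term, so

$$Q[\eta]\ge\mathcal K^\varepsilon[f]+\|\eta^\perp\|^2-o(1).\tag{23}$$

Admissible functions are produced by a smooth partition $\vartheta^2+\bar\vartheta^2=1$ in the variable $(\ln\kappa)/A$, with $\vartheta=1$ for $\ln\kappa\le A$ and $\vartheta=0$ for $\ln\kappa\ge2A$. By Eq. (14), it costs $C/A^2$. For $\|\zeta\|\le1$, the function $\vartheta\zeta$ is admissible in two situations:

- $\varepsilon$ is fixed and $\zeta$ is supported in a fixed ball in $\tilde x$. The kernel of $\vartheta$ is then a fixed Schwartz function, and the weight is locally square integrable.
- $\varepsilon\to0$ and $\zeta$ is supported in $\mathcal C_{4A}$. The weight is bounded on $\mathcal C_{8A}$. Outside that set, the kernel is rapidly decreasing and smaller than any power of $\varepsilon$.

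### 4.2 Breakup threshold

Let $\mu_N$ be the infimum of $\mathcal K^1[f]$ over normalized Schwartz functions of the chosen statistics. Equation (4), with the index shifted by one, states that

$$\inf\Psi+\ln h^{-d}\to\mu_N .\tag{24}$$

For the upper bound, take $E=h^{-d}$ and insert $\eta=f\mathbf e$, with $\hat f\in C_c^\infty$, into Eq. (22). Together with Eq. (16), this also shows that $\mu_N$ is finite.

For the lower bound, fix $t<\mu_N$ and take $E=e^{-t}h^{-d}$, so that $\mathcal V=e^t$. Where $F_\nu\ne0$, Eq. (18) gives $S\ge(N-1)\ell+\nu-C$. Since every $w_e\le\ell$, this forces $\nu\le C$ and $w_*\ge\ell-C$. Hence

$$F_\nu=0\quad\text{unless}\quad\nu\le C\ \text{ and }\ |x|\le Ch .\tag{25}$$

Now split $\xi$ smoothly at $Ah\le|x|\le2Ah$, and split the inner piece with $\vartheta$ and $\bar\vartheta$. The total cost is $C/A^2$.

For large $A$, Eqs. (16), (17) and (25) give $Q\ge1$ on the outer piece and on the high-momentum piece. On the remaining piece, Eq. (23) applies with $\mathcal K^\varepsilon\ge\mu_N-t$. Therefore

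$$Q\ge\min(1,\mu_N-t)-C/A^2-o(1)>0,$$

which proves Eq. (24).

A further consequence is needed below. At $E=\mathcal E_N$ the parameter $\mathcal V$ is bounded, so Eq. (25) gives ${\rm Tr}\sum\theta_\nu F_\nu\theta_\nu\le C$. By Eq. (16), the spectral projector $\Pi$ of $\Psi+\ln\mathcal E_N$ on $[0,1)$ satisfies

$${\rm rank}\,\Pi\le C .\tag{26}$$

### 4.3 Trimer threshold

For $N=2$ one has $r_{12}^2=-2\Delta_k$, and therefore

$$\mathcal K^1=\ln(-\Delta_k)+2\ln\frac{1+k^2}2+2\gamma+\ln2 .$$

The unitary stereographic map from $L^2(\mathbb R^2)$ to $L^2(S^2)$ takes the sum of the first two terms to the conformal logarithmic Laplacian. Its eigenvalue on spherical harmonics of degree $l$ is $2\Gamma'(l+1)/\Gamma(l+1)$ [16].

Exchange of the heavy particles is a rotation by $\pi$ about the polar axis. The lowest allowed degree is thus $l=0$ for bosons and $l=1$ for fermions. The corresponding eigenfunctions are smooth, decay at least as $k^{-2}$, and can be approximated by cutting off large $k$. Hence

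$$\mu_2=\ln2\quad\text{(bosons)},\qquad\mu_2=2+\ln2\quad\text{(fermions)}.\tag{27}$$

## 5. Number of bound states

From now on $N\ge3$, $E\ge\mathcal E_{N-1}$ and $\mathcal V\to\infty$. By Sec. 4.2, $E\ge ch^{-2(N-2)}$. The main difficulty is that $E$ may equal the threshold exactly. A small uniform error would then produce infinitely many spurious states, in which one heavy particle is far away.

### 5.1 Separation of one heavy particle

The configuration space is divided into cluster regions, as in Zhislin's method [17]. Define

$$D_j=|x|^{-2}\sum_{i<l,\ i,l\ne j}r_{il}^2 .$$

Since $N\ge3$, no two of the $D_j$ vanish together. There is therefore a $b>0$ for which the cones $\{D_j\le3b\}$ are disjoint, with $r_{ij}\ge c|x|$ for all $i\neq j$ in cone $j$.

Let $\omega\in[0,\pi/2]$ be a smooth function of $\min_jD_j$, equal to $0$ below $b$ and to $\pi/2$ above $2b$. Let $\chi_{\rm in}^2+\chi_{\rm out}^2=1$ be a smooth radial partition, with $\chi_{\rm in}=1$ for $|x|\le\delta$ and $\chi_{\rm in}=0$ for $|x|\ge2\delta$. The partition to be used consists of

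$$\chi_{\rm in},\qquad\chi_0=\chi_{\rm out}\sin\omega,\qquad\chi_j=\chi_{\rm out}\cos\omega\ \text{ restricted to cone } j .$$

A smooth nonnegative function on the sphere satisfies $|\nabla\omega|^2\le C\omega$. With $\langle x\rangle=1+|x|$, it follows that

$$|\nabla\chi|^2\le C_\delta\big(\chi_0\langle x\rangle^{-2}+\langle x\rangle^{-4}\big),\qquad|\nabla^2\chi|\le C_\delta\langle x\rangle^{-2}.$$

Taylor's formula and $\langle x+z\rangle^{-1}\le\langle z\rangle/\langle x\rangle$ then bound the error in Eq. (13) by

$$C_\delta h^2\big(\|\chi_0\xi\|^2+\|\langle x\rangle^{-2}\xi\|^2\big).\tag{28}$$

**The piece $\chi_0\xi$.** In a $c\delta$-neighborhood of its support, every set of $N-1$ heavy particles has diameter at least $c\delta$. Join two particles when their distance is below $c\delta/N$. Each connected group then has at most $N-2$ members, so $\Lambda_\nu\le(N-3)\ell+C_\delta$. Hence $F_\nu=0$ there for small $h$. Equation (17) gives $Q\ge2-o(1)$, and this piece holds no state.

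**The pieces $\zeta=\chi_j\xi$.** For $x,x'$ in the support and $i\ne j$, both $|x|$ and $|x'|$ are at most $C(|x_j-x_i'|+|x-x'|)$. Therefore

$$\mathsf A_{t,ji}(x,x')\le CP_{2h^2t}(x-x')\,e^{-c(|x|^2+|x'|^2)/t}.$$

Since $|x|,|x'|\ge\delta$, integration over $t$ gives $|\langle\zeta_j,\Psi_{ji}\zeta_i\rangle|\le C_\delta\|\zeta_j\|\,\|\langle x\rangle^{-2}\zeta_i\|$.

The component $\zeta_j$ is eliminated by completing the square, using $Q_{jj}\ge\ln E\ge c\ell$. Including the error (28), what remains is bounded below by

$$Q'[\zeta']-\frac{C_\delta}{\ell}\,\|\langle x\rangle^{-2}\zeta'\|^2,\tag{29}$$

where $\zeta'=(\zeta_i)_{i\ne j}$ and $Q'$ is the corresponding block of $Q$.

This block contains no interaction with particle $j$. Let $\rho$ be the position of that particle relative to the center of mass of all the others, including the light one, and let $p$ be the conjugate momentum. On each collision plane, $|\rho|\le\sqrt2|x|$. In these Jacobi coordinates the heat kernel factorizes, so at fixed $p$

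$$Q'=\Phi^{(N-1)}_{1+h'^2p^2}+\ln E,\qquad h'\ge h .$$

Here $\zeta'$ has the correct symmetry in the other $N-1$ heavy particles.

Monotonicity of $\Phi_E$ gives $Q'\ge1-\Pi$, where $\Pi$ is the projector of Eq. (26) for the subsystem. Dilation gives $Q'\ge\ln(E/\mathcal E_{N-1})+\ln(1+h^2p^2)$. Averaging the two bounds shows that the form (29) is at least one half of

$$1-\Pi+\ln\frac E{\mathcal E_{N-1}}+\ln(1+h^2p^2)-V(\rho),\qquad V=\frac{C_\delta}{\ell}\langle\rho\rangle^{-4}.$$

For $E\ge2\mathcal E_{N-1}$ this is positive. Otherwise $\mathcal V\ge ch^{-2}$, and negative directions occur only in the range of $\Pi$. It remains to count them for the planar operator $\ln(1+h^2p^2)-V$.

For a function $u(\rho)$, put $\tilde u=(1+h^2p^2)^{-1}u$. Since $\ln(1+t)\ge t/(1+t)$ and $V\le1/2$,

$$\langle u,[\ln(1+h^2p^2)-V]u\rangle\ge\|u-\tilde u\|^2+h^2\|\nabla\tilde u\|^2-\langle u,Vu\rangle\ge h^2\|\nabla\tilde u\|^2-2\langle\tilde u,V\tilde u\rangle .$$

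In partial wave $l$, with $s=\ln|\rho|$, the last form divided by $h^2$ dominates $-\partial_s^2+l^2-Ge^{-2|s|}$, where $G=C_\delta/(\ell h^2)$. There is no negative direction if $l^2\ge G$.

Calogero's bound [18] allows at most $\frac2\pi\int\sqrt U$ bound states for a potential $-U$, with $U\geq0$ decreasing, on a half-line with a Dirichlet condition. Imposing a node at $s=0$ therefore gives at most $1+4\sqrt G/\pi$ states in each partial wave.

The range of $\Pi$ has a basis of bounded size with definite angular momenta. The number of states in these pieces is thus at most $C(1+G)$ in total and $C(1+\sqrt G)$ at fixed $L$. In both cases it is $o(\mathcal V^\alpha)$.

### 5.2 Compact configurations

The piece $\chi_{\rm in}\xi$ is split once more by a symmetric partition in $\tilde x$, at a cost $C_A\varepsilon^2=o(1)$. One part is supported outside $\mathcal C_A$ and the other inside $\mathcal C_{2A}$.

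For the first part, Eq. (17) applies with $s=r_*/4A$, since $\varepsilon^2\ln\mathcal V\to0$. The neighborhood $\Omega_s$ lies in $\{|x|\le3\delta\}\setminus\mathcal C_{A/2}$. By Eq. (19), this part holds at most $C(A^{-c}+\delta^c)\mathcal V^\alpha$ states.

For the second part, $\zeta$, choose a smooth symmetric function $0\le\chi(\tilde x)\le1$ that equals one on $\mathcal C_{2A}$ and is supported in $\mathcal C_{4A}$. Define

$$Z=\chi\,\vartheta\,(1-\mathcal K^\varepsilon)\,\vartheta\,\chi .\tag{30}$$

Applying Eq. (23) to $\vartheta\zeta$ and Eq. (16) to $\bar\vartheta\zeta$ gives

$$Q[\zeta]\ge\big(1-C/A^2-o(1)\big)\|\zeta\|^2-Z[\mathbf e\cdot\zeta]-T[\zeta],\qquad T=\sum_{\nu>A-1}\bar\vartheta\,\theta_\nu F_\nu\theta_\nu\,\bar\vartheta .$$

By Eq. (19), $T$ has at most $CAe^{-A}\mathcal V^\alpha$ eigenvalues above $1/A$. Let $\#(Z>t)$ be the number of eigenvalues of $Z$ above $t$ in the sector. Collecting all the pieces, for large $A$,

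$$n(Q)\le\#(Z>1-2/A)+C\big(A^{-c}+\delta^c+Ae^{-A}\big)\mathcal V^\alpha+o(\mathcal V^\alpha).\tag{31}$$

Conversely, let $f$ belong to the spectral subspace $Z>1+1/A$, and take $\eta=(\vartheta\chi f)\mathbf e$. Equation (22) gives

$$Q[\eta]=\|\vartheta\chi f\|^2-Z[f]+o(1)\|f\|^2<0 .$$

The map $f\mapsto\eta$ is therefore injective, and

$$n(Q)\ge\#(Z>1+1/A).\tag{32}$$

The operator $Z$ is semiclassical. Its symbol is $z=\chi^2\vartheta^2(1-\sigma)$, where

$$\sigma(\tilde x,p)=N\ln(1+p^2)+v(\tilde x).$$

Introduce the phase-space measure $d\mathfrak m=d\tilde x\,dp/[N!\,(2\pi)^d]$, multiplied by the Dirac factor $\delta(\sum_i\tilde x_i\wedge p_i)$ when $L$ is fixed. Appendix B shows that, for $t>0$,

$$\mathfrak m\{z>t\}\le\liminf\frac{\#(Z>t)}{\mathcal V^\alpha}\le\limsup\frac{\#(Z>t)}{\mathcal V^\alpha}\le\mathfrak m\{z\ge t\}.\tag{33}$$

The dilation $\tilde x\to e^{t/d}\tilde x$ adds $t$ to $\sigma$, so $\mathfrak m\{\sigma<t\}=e^{\alpha t}\mathfrak m\{\sigma<0\}$.

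The set $\{z\ge1-2/A\}$ is contained in $\{\sigma\le2/A\}$. The sets $\{z>1+1/A\}$ exhaust $\{\sigma<0\}$, up to a null set, as $A\to\infty$. Letting $A\to\infty$ and $\delta\to0$ in Eqs. (31) and (32) gives

$$n(Q)\sim\mathfrak m\{\sigma<0\}\,\mathcal V^\alpha,\tag{34}$$

where the volume is shown to be finite below. Since the number of states is finite, they are isolated eigenvalues.

The condition $\sigma<0$ has a simple meaning. It says that $p^2+\epsilon(\tilde x)<-1$, with the adiabatic potential

$$\epsilon=-\prod_{i<j}\Big(\frac{2e^{-\gamma}}{\tilde r_{ij}}\Big)^{4/N^2}.$$

For $N=2$ this reduces to the Coulomb-like potential of Ref. [4].

### 5.3 Coefficients

When all angular momenta are counted, homogeneity gives

$$\mathfrak m\{\sigma<0\}=\frac{{\rm vol}\{v<0\}}{N!\,(2\pi)^d}\int\frac{d^dp}{(1+p^2)^N}=\frac{{\rm vol}\{v<0\}}{N!\,(2\pi)^d}\,\frac{\pi^{N-1}}{(N-1)!}.$$

In complex notation, put $x_2-x_1=u$ and $x_{j+2}-x_1=u\,t_j$. The measure on $X$ is $N^{-1}|u|^{2(N-2)}d^2u\prod d^2t_j$. Integration over $u$ yields

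$${\rm vol}\{v<0\}=\frac{\pi(2e^{-\gamma})^d}{N(N-1)}\,I_N,$$

$$I_N=\int_{\mathbb C^{N-2}}\prod_j|t_j(1-t_j)|^{-4/N}\prod_{i<j}|t_i-t_j|^{-4/N}\prod_jd^2t_j .$$

This is a Dotsenko–Fateev integral [19]. With $\Gamma_c(x)=\Gamma(x)/\Gamma(1-x)$, the general formula reads

$$\int_{\mathbb C^n}\prod_j|t_j(1-t_j)|^{2a-2}\prod_{i<j}|t_i-t_j|^{4g}=n!\,\pi^n\prod_{j=1}^n\frac{\Gamma_c(a+(j-1)g)^2\,\Gamma_c(jg)}{\Gamma_c(2a+(n+j-2)g)\,\Gamma_c(g)} .$$

For $g<0$ it holds when $g>-1/n$, $a+(n-1)g>0$ and $2a+(n-1)g<1$. These conditions are met by $n=N-2$, $a=1-2/N$ and $g=-1/N$.

The identities $\Gamma_c(x)\Gamma_c(1-x)=1$ and $\Gamma_c(x)\Gamma_c(-x)=-x^{-2}$ reduce the $j$th factor to $\Gamma_c(1/N)\,j^{-2}\,\Gamma_c((j+1)/N)^{-2}$. Since $\prod_{j=1}^{N-1}\Gamma_c(j/N)=1$,

$$I_N=\frac{\pi^{N-2}\,\Gamma_c(1/N)^N}{(N-2)!}.$$

Substitution gives $\mathfrak m\{\sigma<0\}=a_N$, as in Eq. (2).

At fixed $L$, the Dirac factor removes one momentum component and produces $1/|x|$. Hence

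$$\mathfrak m\{\sigma<0\}=\frac1{N!\,(2\pi)^d}\int_{v<0}\frac{dx}{|x|}\int\frac{d^{d-1}p}{(1+p^2)^{N\alpha}} .$$

The momentum integral equals $\pi^{(d-1)/2}\Gamma(\alpha)/\Gamma(N\alpha)$. In polar coordinates, the other integral is

$$\frac{(2e^{-\gamma})^{d-1}}{d-1}\int\prod_{i<j}r_{ij}^{-4\alpha/N}dS .$$

It is finite by Hölder's inequality, because $I_N$ is finite. This gives $b_N$ in Eq. (3).

Equation (1) now follows from Eq. (34) and $h^2\sim m/M$. Equations (5) and (6) follow on inserting Eqs. (24) and (27).

## 6. Summary and outlook

The bound states of $N\ge3$ heavy particles and one light particle in 2D were counted at large mass ratio, with no adiabatic assumption. The count holds from deep in the semiclassical spectrum up to and including the breakup threshold. At fixed angular momentum the exponent increases with $N$, while the total number is always linear in $M/m$. Almost all the states come from configurations in which all heavy–heavy distances are comparable. Heavy fermions form $e^2$ times as many tetramers as heavy bosons, because their trimer threshold is shallower by that factor.

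The results are asymptotic at fixed $N$, and no rate of convergence was derived. Several error terms decrease only as $1/\ln(M/m)$, so Eq. (6) should not be read as an accurate prediction for mixtures such as Cs–Li. For $N\ge4$, Eq. (5) contains the constant $\mu_{N-1}$, which was characterized variationally but not evaluated. The logarithmic corrections, an interaction between the heavy particles, and the resonances above threshold remain to be studied.

## Appendix A. Phase-space estimate

### A.1 Largest eigenvalue

In a minimal spanning tree, $r_{ij}$ is at least the length of every edge on the path from $i$ to $j$. Thus $W_{ij}$ is at most the smallest $w_e$ on that path. Entry by entry, therefore, $W\le\int_0^\infty\mathsf B_t\,dt$, where $\mathsf B_t$ is the adjacency matrix joining distinct particles in the same component of the forest $\{e:w_e>t\}$.

A component with $p$ edges gives a block of norm $p$. For $t<w_*$, $\mathsf B_t=\mathsf J-1$. For $t\ge w_*$, every component lies in one of the two parts $Y,Y'$ obtained by deleting an edge of weight $w_*$. For a unit vector $\mathbf a$ with nonnegative entries, it follows that

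$$\mathbf a\cdot W\mathbf a\le w_*\Big[N-1-\sum_{i<j}(a_i-a_j)^2\Big]+S'\max\big(|\mathbf a_Y|^2,|\mathbf a_{Y'}|^2\big).$$

If every $a_i\ge1/(2\sqrt N)$, the maximum is at most $1-1/(4N)$. Otherwise the sum of squares is at least $1/(4N)$, because some $a_i\ge1/\sqrt N$. Since $W$ has nonnegative entries, its largest eigenvalue is attained on such vectors. This proves Eq. (18).

### A.2 Traces

The kernel of $\theta_\nu^2$ is bounded by $C(e^\nu/h)^d(1+e^\nu|x-x'|/h)^{-2}$. At fixed $L$ it is averaged over the rotations $x'=R_\varphi x$, for which $|x-x'|=2|x||\sin(\varphi/2)|$. For a rotation-invariant $F\ge0$ this gives

$${\rm Tr}\,\theta_\nu F\theta_\nu\le C(e^\nu/h)^d\int F(x)\,m_\nu(x)\,dx,\tag{A1}$$

where $m_\nu=1$ for all angular momenta and $m_\nu=he^{-\nu}/|x|$ at fixed $L$.

There are finitely many trees. For each one, the edge vectors are linear coordinates on $X$. Define

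$$u_e=-\nu-\ln s_e,\qquad u_*=\min_eu_e,\qquad U=\sum_eu_e,$$

$$a=\nu+\tfrac12\ln E,\qquad\tau=U-a,\qquad\Delta=U-S+\frac{\min(w_*,S')}{4N}.$$

Where $F_\nu\ne0$, one has $S\ge a-C\ge(N-2)\ell+\nu-C$, and hence $w_*\ge\nu-C$. All $u_e$ are therefore positive if $\nu\ge\nu_0$.

If $|x|\le3\delta$, then also $u_*\ge\ln(1/\delta)-\nu-C$. Combining the two bounds gives, for every $\nu$,

$$u_*\ge\tfrac12\ln(1/\delta)-C>0 .\tag{A2}$$

In both situations of Eq. (19), then, $w_e=\min(\ell,u_e)$ and $\Delta\ge0$.

Equation (18) gives $F_\nu\le2(\tau-\Delta+C)_+$, so $\tau\ge\Delta-C$ on the support. After angular integration, $(e^\nu/h)^ddx$ becomes $C\mathcal Ve^{-2\nu-2\tau}\prod du_e$.

Moreover, $|x|\ge ce^{-\nu-u_*}$ and $u_*\le(a+\tau)/(N-1)$. Since $N\ge3$, this gives $m_\nu\le C\mathcal V^{\alpha-1}e^{(\nu+\tau)/2}$ for either choice of sector. The contribution of each tree to Eq. (A1) is thus at most

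$$C\,\mathcal V^\alpha e^{-3\nu/2}\int e^{-(|\tau|+\Delta)/2}\prod_edu_e,\tag{A3}$$

with the integral restricted to the support. Two cases occur.

**Case $S'\le w_*$.** Here $4N\Delta\ge U-(N-1)w_*\ge\sum_e(u_e-u_*)$. Consequently

$$|\tau|+\Delta\ge c\sum_e\Big|u_e-\frac a{N-1}\Big|,\qquad u_e-\frac a{N-1}=\ln\frac{r_*}{s_e}-\frac{N\nu}{N-1},$$

and the integral is bounded.

Outside $\mathcal C_A$, some edge has $|\ln(r_*/s_e)|\ge\ln(A/N)$. This is because the smallest distance is an edge, and every distance is at most $N$ times the longest edge. The integral over this region is at most $C(e^{2\nu}/A)^c$, where $c\le1/4$ may be assumed.

**Case $S'>w_*$.** Here $w_*<\ell$, so $w_*=u_*$, attained on some edge $e_*$. Also $4N\Delta\ge U-S+u_*$. Since $S\ge(N-2)\ell-C$,

$$\sum_{e\ne e_*}|u_e-\ell|\le(U-S)+\big[(N-2)\ell-S+u_*\big]\le U-S+u_*+C .$$

Hence $\Delta\ge c\big(u_*+\sum_{e\ne e_*}|u_e-\ell|\big)-C$. The integral is bounded, and it is at most $C\delta^c$ when Eq. (A2) holds.

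Inserting both cases into Eq. (A3) and summing over trees and shells proves Eq. (19).

## Appendix B. Semiclassical traces

The kernel of $\vartheta$ decays rapidly on the scale $\varepsilon$. The potential $v$ in Eq. (30) may therefore be replaced by a smooth compactly supported function that agrees with it on $\mathcal C_{8A}$. The composition formula of semiclassical calculus [20] then gives $Z={\rm Op}(z)+O(\varepsilon)$ in norm, where ${\rm Op}$ denotes Weyl quantization. It also gives ${\rm Op}(z)^n={\rm Op}(z^n+O(\varepsilon))$, with the remainder taken in Schwartz space.

For a Schwartz symbol $g$, let $\check g(x,u)=(2\pi)^{-d}\int g(x,p)e^{ip\cdot u}dp$. An orthogonal map $O$ of $X$, acting by composition, gives

$${\rm Tr}\,[O\,{\rm Op}(g)]=\varepsilon^{-d}\int\check g\Big(\frac{Ox+x}2,\frac{Ox-x}\varepsilon\Big)dx .$$

The projector on the sector is the average over permutations, signed for fermions. At fixed $L$ it also includes the average over rotations with weight $e^{-iL\varphi}d\varphi/2\pi$.

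Without rotations, the identity permutation contributes $\varepsilon^{-d}\int g\,d\mathfrak m$. Every other permutation contributes $o(\varepsilon^{-d})$ by dominated convergence, because its fixed points form a null set.

With rotations, the substitution $\varphi=\varepsilon\varphi'$ and Fourier inversion show that the identity contributes $\varepsilon^{1-d}\big(\int g\,d\mathfrak m+o(1)\big)$.

For any other permutation, the $\varphi$ integral is bounded by $\varepsilon/|x|$ times a rapidly decreasing function of $x$. It is $o(\varepsilon)$ unless the permuted configuration is a rotation of $x$. Such an $x$ is an eigenvector of the permutation in $X\cong\mathbb C^{N-1}$. These eigenvectors form a null set, since no nontrivial permutation acts as a scalar when $N\ge3$. Dominated convergence applies again.

In either sector, therefore,

$$\mathcal V^{-\alpha}\,{\rm Tr}\,{\rm Op}(z)^n\to\int z^n\,d\mathfrak m\qquad(n\ge1).$$

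If a continuous function $F$ vanishes near zero, $F(t)/t^2$ can be approximated uniformly by polynomials on a bounded interval containing the spectra. The same limit thus holds for $F({\rm Op}(z))$. Approximating the step function from above and below proves Eq. (33), which is unaffected by the $O(\varepsilon)$ error in norm.
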